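\documentclass[twoside,11pt,reqno,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fu}{\mathfrak{u}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Ext-groups of Weyl modules for $GL_n$]{The growth of Ext-groups of Weyl modules for $GL_n$}
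\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Throughout, $\FF$ is an algebraically closed field of characteristic $p>0$, and $\Delta(\lambda)$ is the Weyl module for $GL_n(\FF)$ attached to a partition $\lambda$ with at most $n$ parts. How large can $\Ext^k(\Delta(\lambda),\Delta(\mu))$ be? For $n=2$ there is a recursion due to Parker \cite{P2} and a basis due to Miemietz and Turner \cite{MT}. The growth of the dimension was studied by Erdmann, Hannabuss and Parker \cite{EHP} and by Baier, Lamzin and Miemietz \cite{BLM}. For $n=3$ the homomorphisms have been classified \cite{CP,MS}.

In higher rank even the order of magnitude has been unknown, already for $k=0$. Dodge \cite{Dod} and Lyle \cite{L} found homomorphism spaces of dimension at least $2$. Stacking $r$ such examples gives dimension at least $2^r$, at the price of order $r$ rows and order $r^2$ boxes. For partitions of $d$, this is a lower bound of the shape $e^{c\sqrt d}$. The evident upper bound is a weight multiplicity, and weight multiplicities reach $(d!)^{1/2-o(1)}$. We know of no better general estimate on either side.

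The present paper closes this gap: the growth is exactly exponential in $d$. More precisely, for $d\ge 10^{12}p$ and $0\le k\le d/(5p)$ we prove
\begin{equation}\label{main}
\exp\left(10^{-6}\,d/p\right)\ \le\ \max_{\lambda,\mu\vdash d}\ \dim\Ext^k(\Delta(\lambda),\Delta(\mu))\ \le\ \exp(41d)
\end{equation}
(Theorems \ref{lowerdeg} and \ref{upper}). The upper bound holds for every $d$ and every rank, and even for the sum of the dimensions over all $k$. For the symmetric group $\fS_d$ we deduce that the largest homomorphism space between Specht modules also grows exactly exponentially, in every positive characteristic. Moreover, $\Ext^k$ between two Specht modules has dimension at most $2^ke^{43d}$ (Theorem \ref{specht}). No attempt has been made to optimise the constants.

As a function of the rank, the growth is faster than exponential. For large $n$ and every $p$, there are Weyl modules for $GL_n(\FF)$ with
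$$
\dim\Hom(\Delta(\lambda),\Delta(\mu))\ge\exp\left(10^{-5}n^2\right)
$$
(Theorem \ref{lowerrank}). For fixed $p$, the order $n^2$ of the exponent is best possible among partitions of size at most $pn^2$ (Corollary \ref{ranksharp}). For comparison, the lower bounds recently obtained for first extension groups of simple modules in \cite{GLTV} are exponential in the rank.

Our lower bound uses an abacus on which one runner is full alongside another. This is a truncated form of the Rouquier blocks in which Dodge found his example with the help of \cite{CT}. The difference is that we let the number of moves be quadratic in the number of beads. The structure theory of \cite{CT}, which requires the weight of the block to be less than $p$, is then unavailable. Instead we construct a large tilting submodule inside a module with a much shorter Weyl filtration.

The upper bound rests on the idea of controlling resolutions of Weyl modules by the cohomology of a unipotent group, which goes back to \cite{AB,W,Tot,SY}. We apply it to the first $\sqrt d$ rows and, through Ringel duality, to the columns of the remaining rows. The result is a homological counterpart of Giambelli's formula.

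The paper is organised as follows. Section \ref{setup} lists the known results that we use. Section \ref{runners} studies three functors on an abacus with two occupied runners, and Section \ref{embedding} uses two of them to embed a simple Weyl module into a second Weyl module. Section \ref{mult} estimates the tensor product multiplicities that govern the third functor. Section \ref{reduction} reduces Ext-groups of Weyl modules to those of products of few divided and exterior powers. The main theorems are proved in Section \ref{estimates}.

\section{Algebraic setup}\label{setup}

Our reference for algebraic groups is \cite{J}. We write $\nabla(\lambda)$ for the dual Weyl module, $\chi(\lambda)$ for its character, $\lambda'$ for the conjugate partition, and $\NN=\{0,1,2,\dots\}$. If $M$ has a Weyl filtration, then $(M:\Delta(\mu))$ is the coefficient of $\chi(\mu)$ in $\ch M$, and $\len M$ denotes the sum of these coefficients.

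Modules with a Weyl filtration are closed under tensor products and direct summands, and so are tilting modules. The divided power $\Gamma^e$ of the natural module is $\Delta(e)$. The exterior power $\Lambda^e$ is tilting, as is any simple Weyl module. For a tilting module $T$ we have $\dim\Hom(\Delta(\lambda),T)=(T:\Delta(\lambda))$. All this is in \cite[II.4 and II.E]{J}. Left exactness of $\Hom$ now gives the following observation.

\begin{lemma}\label{pigeon}
Let $T\subseteq M$, where $T$ is tilting and $M$ has a Weyl filtration. Then for every $\lambda$,
$$
(T:\Delta(\lambda))\le \sum_\mu\,(M:\Delta(\mu))\dim\Hom(\Delta(\lambda),\Delta(\mu)).
$$
\end{lemma}

Let $Q$ be a parabolic subgroup of a reductive group $G$ containing the positive Borel subgroup, with Levi factor $H$. Kempf's theorem gives
\begin{equation}\label{kempf}
\Ext^*_G(\Delta(\lambda),Y)\cong\Ext^*_Q(\Delta_H(\lambda),Y)
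\end{equation}
for every $G$-module $Y$ (see \cite[II.4.6, II.4.7]{J} for the dual form). If $\mu-\lambda$ lies in the root lattice of $H$, a comparison of weights for the centre of $H$ turns this into the row removal formula
\begin{equation}\label{row}
\Ext^*_G(\Delta(\lambda),\Delta(\mu))\cong\Ext^*_H(\Delta_H(\lambda),\Delta_H(\mu)),
\end{equation}
cf.\ \cite[4.2]{Don}. In particular, for partitions $\lambda,\mu$ of $d$ the group $\Ext^k(\Delta(\lambda),\Delta(\mu))$ does not depend on $n$, provided both have at most $n$ parts.

For the upper bound we work in the category $\cP_d$ of homogeneous strict polynomial functors of degree $d$. If $N\ge d$, evaluation at $\FF^N$ identifies $\cP_d$ with the polynomial $GL_N$-modules of degree $d$, and it preserves Ext-groups \cite[Section 3]{FS}. For $\nu\in\NN^s$ we put $\Gamma^\nu=\Gamma^{\nu_1}\otimes\dots\otimes\Gamma^{\nu_s}$, and define $\Lambda^\nu$ and $S^\nu$ similarly. The $\Gamma^\nu$ are projective and the $S^\nu$ are injective. The duality $F\mapsto F^\sharp$ exchanges $\Gamma^\nu$ with $S^\nu$ and $\Delta(\lambda)$ with $\nabla(\lambda)$, and it fixes $\Lambda^\nu$. We need four further facts. In them, and in Section \ref{reduction}, the second argument of $\Ext$ may be a bounded below complex.

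\begin{enumerate}[(P1)]
\item Let $F_\nu$ be the functor sending $U$ to the part of $F(\FF^s\oplus U)$ of weight $\nu$ for the diagonal torus of $GL_s$. Then $\Ext^*(\Gamma^\nu\otimes Y,F)\cong\Ext^*(Y,F_\nu)$. Moreover, $\Hom(Y,S^e(E\otimes-))\cong Y^\sharp(E)$ for $Y\in\cP_e$, naturally in the vector space $E$.
\item If each $X_i$ is one of $\Gamma,\Lambda,S$, then
$$
\Ext^*\Big(\bigotimes_i X_i^{e_i},F\otimes F'\Big)\cong\bigoplus_{0\le e_i'\le e_i}\Ext^*\Big(\bigotimes_i X_i^{e_i'},F\Big)\otimes\Ext^*\Big(\bigotimes_i X_i^{e_i-e_i'},F'\Big),
$$
and dually for a tensor product in the first argument. Like the first half of (P1), this follows from the adjunction between sum and diagonal, see \cite[Theorem 1.7]{FFSS}.
\item Ringel duality is a triangulated self-equivalence $\Theta$ of $D^b(\cP_d)$ which commutes with tensor products and sends $\nabla(\lambda)$ to $\Delta(\lambda')$ \cite{Ch,Tou}. In particular $\Theta S^\nu=\Lambda^\nu$ and $\Theta\Lambda^\nu=\Gamma^\nu$.
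\item The global dimension of $\cP_d$ is at most $2d$. The functor $\Lambda^e$ has a projective resolution whose terms together contain one copy of $\Gamma^\nu$ for each composition $\nu$ of $e$ into positive parts \cite{Tot}.
\end{enumerate}

\section{Three functors on two runners}\label{runners}

Fix positive integers $a$ and $m$. In this section and the next, the group is $GL_{a+m}$. We encode a partition $\lambda$ by its set of \emph{beads} $\{\lambda_i+a+m-i\}\subset\NN$. We extend $\chi$ to arbitrary sequences of beads as an alternating function, so that it vanishes when two beads coincide.

By the linkage principle \cite[II.6.17]{J}, each polynomial module is a direct sum of components indexed by the multiset of residues of the beads modulo $p$. Projection to a component is an exact functor. On characters it retains those $\chi(\lambda)$ which have the prescribed residues.

\begin{definition}
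For $A,B\subset\NN$ with $|A|=a$ and $|B|=m$, let $[A,B]$ be the partition with beads
$$
\{px : x\in A\}\cup\{py+p-1 : y\in B\}.
$$
We call the residue classes $0$ and $p-1$ the first and the second runner. Put $I_j=\{0,\dots,j-1\}$. We write $A\xrightarrow{c}A'$ if $|A'|=a$ and $A'$ arises from $A$ by adding $1$ to exactly $c$ of its elements.
\end{definition}

Let $\overline S^e$ be the degree $e$ part of the symmetric algebra of the natural module modulo $p$-th powers. It is the image of the canonical map $S^e\to\Gamma^e$. Its weights are the $v\in\{0,\dots,p-1\}^{a+m}$ with sum $e$, each with multiplicity one.

\begin{definition}
Let $0\le c\le a$. Let $\pr$ be the projection to the component with $a$ beads of residue $0$ and $m$ beads of residue $p-1$. For $1\le j\le p-2$, let $\pr_j$ be the projection to the component with $a-c$, $c$ and $m$ beads of residues $0$, $j$ and $p-1$ respectively. Define exact functors by
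$$
\Xi_c M=\pr(M\otimes\Gamma^{pc}),\qquad \Psi_cM=\pr(M\otimes\overline S^{pc}),\qquad \Phi_cM=\pr(M_{p-2}\otimes\Lambda^{2c}),
$$
where $M_0=M$ and $M_j=\pr_j(M_{j-1}\otimes\Lambda^c)$.
\end{definition}

Thus $\Psi_c$ is a subfunctor of $\Xi_c$. Both $\Xi_c$ and $\Phi_c$ preserve Weyl filtrations, and $\Phi_c$ also preserves tilting modules. The point of the next result is that $\Psi_c$ and $\Phi_c$ move only the first runner, whereas $\Xi_c$ moves only the second.

\begin{proposition}\label{moves}
Suppose that $A\subseteq B$.
\begin{enumerate}[$($i$)$]
\item Both $\Psi_c\Delta[A,B]$ and $\Phi_c\Delta[A,B]$ have character $\sum_{A\xrightarrow{c}A'}\chi[A',B]$.
\item Every Weyl factor of $\Xi_c\Delta[A,B]$ has the form $\Delta[A,B']$. If $I_j\subseteq B$, then $I_{j-1}\subseteq B'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $b$ be the sequence of beads of $[A,B]$. By Brauer's formula, $\Delta[A,B]\otimes\overline S^{pc}$ has character $\sum_v\chi(b+v)$, where $v$ runs over the weights of $\overline S^{pc}$. In a term which survives $\pr$, every bead ends on one of the two runners. So it either stays where it is or makes one of the moves
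$$
px\mapsto px+p-1,\qquad py+p-1\mapsto p(y+1).
$$
No bead overtakes another, so no signs arise. The number of beads on each runner is preserved, so the two kinds of move occur equally often. By degree, each occurs $c$ times.

Since $A\subseteq B$, a move of the first kind lands on an occupied position. In a non-zero term the occupant must move on to $p(x+1)$, and this accounts for all moves of the second kind. The net effect is to leave $B$ unchanged and to add $1$ to $c$ elements of $A$. The term is non-zero exactly when the resulting elements are distinct. This proves the formula for $\Psi_c$.

If $p=2$, then $\Phi_c=\Psi_c$. Let $p\ge3$. Tensoring with $\Lambda^e$ advances $e$ beads by one position each, in all possible ways. The projection $\pr_j$ requires $c$ beads of residue $j$ where there were none, so all $c$ moves at that stage go from residue $j-1$ to residue $j$. Hence in $M_{p-2}$ some $c$ beads $px$ have moved to $px+p-2$, each choice occurring once. At the last stage these beads must advance again, because $\pr$ allows no bead of residue $p-2$. Each displaces the bead at $px+p-1$, which uses up all $2c$ moves. The net effect is the same as before.

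(ii) By Pieri's rule, tensoring with $\Gamma^{pc}$ advances the beads so that none reaches the original position of the next larger bead. A bead $px$ with $x\in A$ is blocked by $px+p-1$, and there is no position on either runner between the two. So in a factor surviving $\pr$, the beads of the first runner do not move. The other $m$ beads must then stay on the second runner. If $y,y+1\in B$, the bead $py+p-1$ cannot move along that runner. This gives the last assertion.
\end{proof}

For a set $A\subset\NN$ of size $a$, let $V(A)$ be the irreducible $GL_a(\CC)$-module whose highest weight has $A$ as its set of $a$ beads. Then $V(I_a)$ is trivial, and Pieri's rule reads
\begin{equation}\label{pieri}
V(A)\otimes\Lambda^c\CC^a\cong\bigoplus_{A\xrightarrow{c}A'}V(A').
\end{equation}
So as long as $A\subseteq B$, the functors $\Psi_c$ and $\Phi_c$ act on characters like tensoring with $\Lambda^c\CC^a$.

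\section{An embedding of Weyl modules}\label{embedding}

Let $t$ be a positive integer. We make the choices
\begin{equation}\label{choices}
\begin{gathered}
a=50t,\qquad u=\lceil p/10\rceil,\qquad \kappa=p/u,\qquad x_i=\lfloor\kappa i\rfloor,\\
A_0=\{x_0,\dots,x_{a-1}\},\qquad m=x_{a-1}+t .
\end{gathered}
\end{equation}
We have $\kappa=p$ if $p<10$, and $5<\kappa\le10$ otherwise. Hence $a+m\le551t$ and $A_0\subseteq I_m$. Since $x_{i-u}=x_i-p$ for $i\ge u$, and $x_i<p$ for $i<u$, we also have
\begin{equation}\label{core}
x\in A_0\text{ and }x\ge p\ \Longrightarrow\ x-p\in A_0 .
\end{equation}

\begin{lemma}\label{simple}
The Weyl module $\Delta[A_0,I_m]$ is simple, and hence tilting.
\end{lemma}

\begin{proof}
We show that the Jantzen sum \cite[II.8.19]{J} vanishes. It has one term for each pair of beads $b>b'$ and each integer $j$ with $0<jp<b-b'$. That term is the $p$-adic valuation of $jp$, multiplied by the value of $\chi$ on the sequence in which $b$ and $b'$ are replaced by $b'+jp$ and $b-jp$. Both new positions lie strictly between $b'$ and $b$.

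Suppose that $b$ or $b'$ is on the second runner. Then so is one of the new positions. All beads are at most $pm-1$, and the second runner is full up to that point. So this position is already occupied, and the term is zero.

Now let $b=px$ and $b'=px'$ with $x,x'\in A_0$, and put $j'=x-x'-j$. The new positions are $p(x-j')$ and $p(x-j)$. If $p$ divides $j$ or $j'$, one of them is occupied by \eqref{core}, and the term is zero. Otherwise $jp$ and $j'p$ both have valuation $1$, and the sequences for $j$ and $j'$ differ by a transposition. So these two terms cancel if $j\ne j'$, and the term is zero if $j=j'$.
\end{proof}

\begin{proposition}\label{seed}
There is a set $B_0\supseteq I_{a+t-1}$ such that $\Delta[A_0,I_m]$ embeds in $\Delta[I_a,B_0]$.
\end{proposition}

\begin{proof}
Let $\eta$ be the highest weight of $V(A_0)$. It has $r=x_{a-1}-(a-1)$ columns, of lengths $c_1,\dots,c_r$ say. Put
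$$
X=\Psi_{c_r}\cdots\Psi_{c_1}\Delta[I_a,I_m]\ \subseteq\ Y=\Xi_{c_r}\cdots\Xi_{c_1}\Delta[I_a,I_m].
$$

Starting from $I_a$, at most $r$ raising steps produce only elements that are at most $a-1+r<m$. So Proposition \ref{moves}(i) applies at every step. By \eqref{pieri}, $\ch X=\sum_A K_A\,\chi[A,I_m]$, where $K_A$ is the multiplicity of $V(A)$ in $\bigotimes_i\Lambda^{c_i}\CC^a$. Thus $K_{A_0}=1$, and every other $A$ with $K_A\neq0$ has highest weight dominated by $\eta$.

For partitions of the same size, dominance is equivalent to an inequality between the sums $\sum_b\varphi(b)$ over the beads, for all convex functions $\varphi$. It is therefore preserved by $A\mapsto[A,I_m]$. So $[A_0,I_m]$ is the highest weight of $X$, and there is a non-zero homomorphism $\Delta[A_0,I_m]\to X$. It is injective by Lemma \ref{simple}.

Since $m-r=a+t-1\ge a$, Proposition \ref{moves}(ii) also applies at every step. It shows that $Y$ has a filtration by modules $\Delta[I_a,B]$ with $B\supseteq I_{a+t-1}$. The simple submodule $\Delta[A_0,I_m]$ of $Y$ embeds in one of these.
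\end{proof}

In this embedding the first runner is spread out on the left and packed on the right. The functors $\Phi_c$ therefore have far more room to act on the submodule than on the module containing it. The next section measures the difference.

\section{Investigation of tensor product multiplicities}\label{mult}

We keep the choices \eqref{choices}.

\begin{definition}
Let $N(A)$ be the number of irreducible summands, counted with multiplicity, of the $GL_a(\CC)$-module $V(A)\otimes(\Lambda^*\CC^a)^{\otimes t}$.
\end{definition}

\begin{lemma}\label{count}
We have $N(I_a)\le\exp(5t^2)$ and $N(A_0)\ge\exp(9.6\,t^2)$.
\end{lemma}

\begin{proof}
By \eqref{pieri}, $N(I_a)$ counts certain sequences of $t$ partitions, each fitting in a box with $a$ rows and $t$ columns. Hence
$$
N(I_a)\le\binom{51t}{t}^t\le(51e)^{t^2}\le\exp(5t^2).
$$

The module defining $N(A_0)$ has dimension $2^{at}\dim V(A_0)$. Each of its irreducible summands is $V(A)$ for some $A=\{x_i+\xi_i\}$, where $0\le\xi_i\le t$ and $x_i+\xi_i$ increases with $i$. Weyl's dimension formula gives
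\begin{equation}\label{ratio}
\log\frac{\dim V(A)}{\dim V(A_0)}=\sum_{i<j}\log\Big(1+\frac{\xi_j-\xi_i}{x_j-x_i}\Big)\le\sum_{i<j}\frac{\xi_j-\xi_i}{x_j-x_i}.
\end{equation}
For fixed $g\ge1$, the sum $\sum_i(\xi_{i+g}-\xi_i)$ telescopes and is at most $gt$. So if we replace $x_j-x_i$ by $\kappa(j-i)$, the right-hand side of \eqref{ratio} is at most $at/\kappa$.

If $p<10$, this replacement changes nothing, and $at/\kappa\le at/2$. If $p>10$, then $\kappa>5$, and for $g=j-i$ we have
$$
\Big|\frac1{x_j-x_i}-\frac1{\kappa g}\Big|\le\frac1{\kappa g(\kappa g-1)}\le\frac1{20g^2}.
$$
In that case \eqref{ratio} is at most $at\,(1/5+\pi^2/120)<at/2$.

In both cases we obtain $N(A_0)\ge2^{at}e^{-at/2}$. As $at=50t^2$ and $50(\log2-1/2)>9.6$, the claim follows.
\end{proof}

\section{Reduction to divided and exterior powers}\label{reduction}

We now prepare the upper bound. Fix $d\ge1$ and put $s=\lfloor\sqrt d\rfloor$.

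\begin{definition}
A functor is \emph{basic} if it has the form $\Gamma^\nu\otimes\Lambda^\gamma$ with $\nu,\gamma\in\NN^s$ and $|\nu|+|\gamma|=d$.
\end{definition}

Our aim is to replace an arbitrary Weyl functor of degree $d$ by at most $e^{18d}$ basic functors. We begin with two calculations in the cohomology of vector groups.

\subsection{Cohomology of vector groups}
Let $T_s$ be the diagonal torus of $GL_s$, and let $\fu$ be the \emph{additive} group of strictly upper triangular $s\times s$ matrices. Let $\cR$ be the set of those sums $\theta$ of positive roots of $GL_s$ whose height
$$
\hgt\theta=\sum_{i=1}^{s-1}(\theta_1+\dots+\theta_i)
$$
is at most $sd$; the empty sum is allowed. Let $h^i(\theta)$ be the dimension of the $(-\theta)$-weight space of $H^i(\fu,\FF)$.

\begin{lemma}\label{hcount}
We have $\sum_{\theta\in\cR}\sum_i h^i(\theta)\le e^{8d}$.
\end{lemma}

\begin{proof}
The algebra $H^*(\mathbb{G}_a,\FF)$ is a tensor product of exterior and polynomial algebras. Its generators have weights $p^j$ with $j\ge 0$, and there are at most two for each $j$ \cite[I.4.27]{J}. For $0<z<1$, its generating function by weight is therefore at most
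$$
P(z)=\prod_{j\ge0}\big(1-z^{2^j}\big)^{-2}.
$$
Take $z=e^{-1/s}$. By the K\"unneth formula, the sum in question is at most
$$
z^{-sd}\prod_{1\le i<j\le s}P(z^{j-i})\le e^d\prod_{g\ge1}P(e^{-g/s})^s.
$$
The function $y\mapsto\log P(e^{-y})$ is decreasing, and $\int_0^\infty-\log(1-e^{-y})\,dy=\pi^2/6$. Hence
$$
\sum_{g\ge1}\log P(e^{-g/s})\le s\int_0^\infty\log P(e^{-y})\,dy=\frac{2\pi^2}{3}s<7s.
$$
The lemma follows because $s^2\le d$.
\end{proof}

The Hochschild complex of the additive group of a vector space $E$ is $S^*(W^\bullet\otimes E^*)$. Here $W^\bullet$ is the cosimplicial vector space with $W^j=\FF^j$ whose codegeneracies each kill one basis vector. For $\xi\in\NN^s$, let $\Omega^\xi$ be the complex of functors
$$
U\mapsto S^{\xi_1}(W^\bullet\otimes U)\otimes\dots\otimes S^{\xi_s}(W^\bullet\otimes U).
$$
This is the part of $T_s$-weight $-\xi$ in the Hochschild complex of $\Hom(U,\FF^s)$.

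\begin{lemma}\label{omega}
Let $\xi,\varepsilon\in\NN^s$ with $|\xi|=|\varepsilon|$. Then $\Ext^*(\Lambda^\varepsilon,\Omega^\xi)$ is concentrated in degree $|\xi|$. Its dimension is the number of $s\times s$ matrices over $\NN$ with row sums $\xi$ and column sums $\varepsilon$.
\end{lemma}

\begin{proof}
The terms of $\Omega^\xi$ are injective. By (P1), the complex $\Hom(\Lambda^\varepsilon,\Omega^\xi)$ is the part of weight $-\xi$ in $\Lambda^\varepsilon(W^\bullet\otimes(\FF^s)^*)$. This is the direct sum of the cosimplicial spaces $\bigotimes_{i,j}\Lambda^{e_{ij}}(W^\bullet)$, over the matrices $(e_{ij})$ in the statement.

In degree $j$, the normalised complex of $\Lambda^e(W^\bullet)$ is spanned by the monomials involving all $j$ basis vectors. So it is one-dimensional and sits in degree $e$. The Eilenberg--Zilber theorem completes the proof.
\end{proof}

\subsection{Removing the first $s$ rows}

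\begin{lemma}\label{rows}
Let $\lambda$ be a partition with $|\lambda|\le d$. Let $\alpha\in\NN^s$ consist of its first $s$ parts, and let $\beta$ be the partition formed by the remaining parts. For every bounded below complex $F$ in $\cP_{|\lambda|}$,
\begin{equation}\label{rowineq}
\dim\Ext^k(\Delta(\lambda),F)\le\sum_{i,\theta,\xi}h^i(\theta)\dim\Ext^{k-i}\big(\Delta(\beta),\Omega^\xi\otimes F_{\alpha+\theta+\xi}\big).
\end{equation}
The sum is over $i\ge0$, $\theta\in\cR$ and $\xi\in\NN^s$ such that $|\xi|\le|\beta|$ and $\alpha+\theta+\xi\in\NN^s$.
\end{lemma}

\begin{proof}
Let $\dim U=d$ and $G=GL(\FF^s\oplus U)$. Let $Q=H\ltimes R$ be the parabolic subgroup which contains the upper triangular matrices and has Levi factor $H=T_s\times GL(U)$. Put $Z=\FF_\alpha\boxtimes\Delta(\beta)(U)$. By \eqref{kempf}, the group on the left of \eqref{rowineq} is $\Ext^k_Q(Z,F(\FF^s\oplus U))$.

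Filter $F(\FF^s\oplus U)$ by the value of $\sum_i(s+1-i)\nu_i$ on the $T_s$-weight $\nu$. This is a finite filtration by complexes of $Q$-modules. Its quotients are sums of the complexes $\FF_\nu\boxtimes F_\nu(U)$ with $\nu\in\NN^s$ and $|\nu|\le|\lambda|$, and $R$ acts trivially on them. If $C^\bullet(R)$ is the Hochschild complex of $R$, we obtain
$$
\dim\Ext^k(\Delta(\lambda),F)\le\sum_\nu\dim\Ext^k_H\big(Z,\ C^\bullet(R)\otimes(\FF_\nu\boxtimes F_\nu(U))\big).
$$

The ring $\FF[R]$ is a polynomial ring in the matrix entries $z_{ij}$ with $i<j$ and $i\le s$, and $H$ acts on it by linear substitutions. The coproduct of $z_{ij}$ is $z_{ij}\otimes1+1\otimes z_{ij}$ plus quadratic terms. So polynomial degree defines an $H$-stable filtration of $C^\bullet(R)$, which is finite in each $T_s$-weight. The associated graded complex is the Hochschild complex of the vector group $\fu\times\Hom(U,\FF^s)$. By the Eilenberg--Zilber theorem, this is quasi-isomorphic as a complex of $H$-modules to
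$$
H^*(\fu,\FF)\otimes\bigoplus_\xi\FF_{-\xi}\boxtimes\Omega^\xi(U).
$$

Now take the part of $T_s$-weight $\alpha$. The weight $-\theta$ of $H^*(\fu,\FF)$ contributes only if $\nu=\alpha+\theta+\xi$. In that case $|\xi|=|\nu|-|\alpha|\le|\beta|$. Also $\theta_1+\dots+\theta_i\le\nu_1+\dots+\nu_i\le d$ for all $i$, so $\theta\in\cR$. What remains are Ext-groups for $GL(U)$, and these agree with the Ext-groups of functors because $\dim U\ge|\beta|$.
\end{proof}

The same inequality controls partitions with few columns.

\begin{lemma}\label{columns}
Let $\beta$ be a partition with $|\beta|\le d$ and $\beta_1\le s$. There is an exact sequence
$$
0\to\Delta(\beta)\to T^0\to\dots\to T^{2d}\to0
$$
in which $T^j$ is a direct summand of the sum of $h^j(\theta)$ copies of $\Lambda^{\beta'+\theta}$, taken over all $\theta\in\cR$ with $\beta'+\theta\in\NN^s$.
\end{lemma}

\begin{proof}
The partition $\beta'$ has at most $s$ parts. For a simple functor $L$, Lemma \ref{rows} and (P1) give
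$$
\dim\Ext^j(\Delta(\beta'),L)\le\sum_\theta h^j(\theta)\dim\Hom(\Gamma^{\beta'+\theta},L).
$$
The left-hand side is the multiplicity of the projective cover of $L$ in the $j$-th term of the minimal projective resolution of $\Delta(\beta')$. The right-hand side is its multiplicity in the sum of $h^j(\theta)$ copies of $\Gamma^{\beta'+\theta}$ over all $\theta$. So the $j$-th term is a summand of that sum.

By (P4), the resolution has length at most $2d$. Applying $\Theta^{-1}$ gives a resolution of $\nabla(\beta)$ by the corresponding summands of sums of the $\Lambda^{\beta'+\theta}$. Its dual is the required sequence.
\end{proof}

\begin{proposition}\label{giambelli}
For each partition $\lambda$ of $d$ there is a list of at most $e^{18d}$ pairs $(Y_l,j_l)$, with $Y_l$ basic and $j_l\le2d$ an integer, such that
$$
\dim\Ext^k(\Delta(\lambda),F)\le\sum_l\dim\Ext^{k+j_l}(Y_l,F)
$$
for all $k$ and all bounded below complexes $F$ in $\cP_d$.
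\end{proposition}

\begin{proof}
Split $\lambda$ into $\alpha$ and $\beta$ as in Lemma \ref{rows}. Since $(s+1)^2>d$, we have $\beta_1\le s$. Put $\nu=\alpha+\theta+\xi$. By Lemma \ref{columns}, the Ext-group on the right of \eqref{rowineq} has dimension at most
$$
\sum_{j\le2d}\ \sum_{\theta'\in\cR}h^j(\theta')\dim\Ext^{k-i+j}\big(\Lambda^\gamma,\Omega^\xi\otimes F_\nu\big),\qquad\gamma=\beta'+\theta'\in\NN^s.
$$
By (P2), Lemma \ref{omega} and (P1),
$$
\Ext^{k-i+j}\big(\Lambda^\gamma,\Omega^\xi\otimes F_\nu\big)\cong\bigoplus_{(e_{gh})}\Ext^{k-i+j-|\xi|}\big(\Gamma^\nu\otimes\Lambda^{\gamma-\varepsilon},F\big).
$$
Here $(e_{gh})$ runs over the $s\times s$ matrices over $\NN$ with row sums $\xi$ whose vector $\varepsilon$ of column sums satisfies $\gamma-\varepsilon\in\NN^s$. Each functor $\Gamma^\nu\otimes\Lambda^{\gamma-\varepsilon}$ is basic, and the shift $j-i-|\xi|$ is at most $2d$.

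It remains to count the terms. By Lemma \ref{hcount}, the choices of $(i,\theta)$ and of $(j,\theta')$, with their multiplicities, each contribute a factor of at most $e^{8d}$. The matrix determines $\xi$ and $\varepsilon$, and its entries sum to at most $d$. So there are at most $\binom{s^2+d}{d}\le4^d\le e^{2d}$ matrices.
\end{proof}

\section{Estimates for the dimension}\label{estimates}

\begin{definition}
For $k\ge0$ and $d\ge1$, let
$$
X_k(d)=\max_{\lambda,\mu\vdash d}\dim\Ext^k(\Delta(\lambda),\Delta(\mu)).
$$
\end{definition}

\subsection{Lower bounds}

\begin{theorem}\label{lowerrank}
Let $p$ be any prime and $n\ge3\cdot10^5$. There are partitions $\lambda,\mu$ with at most $n$ parts and $|\lambda|=|\mu|\le pn^2$ such that
$$
\dim\Hom_{GL_n}(\Delta(\lambda),\Delta(\mu))\ge\exp\left(10^{-5}n^2\right).
$$
\end{theorem}

\begin{proof}
Let $D$ be the largest dimension of such a homomorphism space. Take $t=\lfloor n/551\rfloor\ge544$ and make the choices \eqref{choices}, so that $a+m\le n$. For $\mathbf c=(c_1,\dots,c_t)\in\{0,\dots,a\}^t$, apply the exact functor $\Phi_{c_t}\cdots\Phi_{c_1}$ to the embedding of Proposition \ref{seed}. This gives
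$$
T_{\mathbf c}=\Phi_{c_t}\cdots\Phi_{c_1}\Delta[A_0,I_m]\ \subseteq\ M_{\mathbf c}=\Phi_{c_t}\cdots\Phi_{c_1}\Delta[I_a,B_0].
$$
Here $T_{\mathbf c}$ is tilting by Lemma \ref{simple}, and $M_{\mathbf c}$ has a Weyl filtration.

Before each of the $t$ steps, the sets $A$ occurring on the left have largest element at most $x_{a-1}+t-1$, so they lie in $I_m$. Those occurring on the right have largest element at most $a+t-2$, so they lie in $B_0$. Thus Proposition \ref{moves}(i) applies throughout, and \eqref{pieri} yields
$$
\sum_{\mathbf c}\len T_{\mathbf c}=N(A_0),\qquad\sum_{\mathbf c}\len M_{\mathbf c}=N(I_a).
$$

The Weyl factors of $T_{\mathbf c}$ have the form $\Delta[A,I_m]$, where $A=\{x_i+\xi_i\}$ with $0\le\xi_i\le t$. There are at most $(t+1)^a$ such partitions. All their beads are at most $pm$, so their size is at most $pn^2$. Lemma \ref{pigeon} therefore gives $\len T_{\mathbf c}\le(t+1)^aD\len M_{\mathbf c}$. Summing over $\mathbf c$ and using Lemma \ref{count}, we find
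$$
\log D\ge9.6\,t^2-5t^2-50t\log(t+1)\ge4t^2,
$$
where the last step uses $t\ge544$. Finally $t\ge n/553$, so $4t^2\ge10^{-5}n^2$.
\end{proof}

\begin{theorem}\label{lowerdeg}
If $d\ge10^{12}p$ and $0\le k\le d/(5p)$, then $X_k(d)\ge\exp(10^{-6}d/p)$.
\end{theorem}

\begin{proof}
Take $n=\lfloor\sqrt{d/(8p)}\rfloor$, so that $n\ge3\cdot10^5$ and $n^2\ge d/(9p)$. Theorem \ref{lowerrank} provides partitions $\lambda,\mu$ of some $d_0\le d/8$ whose homomorphism space has dimension at least $\exp(10^{-6}d/p)$.

Define $h$ by $2h=pk$ if $k$ is even, and $2h=pk+p-2$ if $k$ is odd. Then $h\le d/8$. For $SL_2$ one has $\Ext^k(\Delta(0),\Delta(2h))\cong\FF$, see \cite{P1} or \cite[Section 1.2]{EHP}. Put $f=d-3d_0-2h$. Then $f\ge d_0+2h$, so
$$
\tilde\lambda=(f,\,d_0+h,\,d_0+h,\,\lambda),\qquad\tilde\mu=(f,\,d_0+2h,\,d_0,\,\mu)
$$
are partitions of $d$. Apply \eqref{row} to the Levi subgroup $GL_1\times GL_2\times GL_n$. By the K\"unneth formula, $\Ext^k(\Delta(\tilde\lambda),\Delta(\tilde\mu))$ contains a copy of $\Hom(\Delta(\lambda),\Delta(\mu))$.
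\end{proof}

\begin{remark}{\rm
Omitting the row $f$ in the last construction shows that, for every $k$, some $\Ext^k$ between Weyl modules for $GL_{n+2}$ has dimension at least $\exp(10^{-5}n^2)$ once $n\ge 3\cdot 10^5$. By \eqref{row}, Theorem \ref{lowerrank} also gives the same lower bound for the symplectic and orthogonal groups of rank $n$, since they have $GL_n$ as a Levi subgroup.}
\end{remark}

\subsection{Upper bound}

\begin{theorem}\label{upper}
For all partitions $\lambda,\mu$ of $d$,
$$
\sum_{k\ge0}\dim\Ext^k(\Delta(\lambda),\Delta(\mu))\le e^{41d}.
$$
\end{theorem}

\begin{proof}
Write $E(X,Y)=\sum_k\dim\Ext^k(X,Y)$. Proposition \ref{giambelli} gives $E(\Delta(\lambda),\Delta(\mu))\le e^{18d}E(Y,\Delta(\mu))$ for some basic functor $Y=\Gamma^\nu\otimes\Lambda^\gamma$. By duality and (P3),
$$
E(Y,\Delta(\mu))=E(\nabla(\mu),S^\nu\otimes\Lambda^\gamma)=E(\Delta(\mu'),\Lambda^\nu\otimes\Gamma^\gamma).
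$$
The last argument is again basic. A second use of Proposition \ref{giambelli} shows that $E(\Delta(\lambda),\Delta(\mu))\le e^{36d}E(Y_1,Y_2)$ for some basic functors $Y_1,Y_2$.

By (P2), $\Ext^*(Y_1,Y_2)$ is a direct sum indexed by $2s\times2s$ matrices $(e_{ij})$ over $\NN$ whose entries sum to $d$. There are at most $\binom{4s^2+d}{d}\le2^{5d}$ of these. Each summand is a tensor product of spaces $\Ext^*(X^{e_{ij}},X'^{\,e_{ij}})$ with $X,X'\in\{\Gamma,\Lambda\}$.

The weight spaces of $\Gamma^e$ and $\Lambda^e$ have dimension at most one. By (P4), each of these two functors has a projective resolution involving at most $2^e$ functors $\Gamma^\nu$ in total. Hence $E(X^e,X'^{\,e})\le2^e$, and so $E(Y_1,Y_2)\le2^{6d}\le e^{5d}$.
\end{proof}

Theorems \ref{lowerdeg} and \ref{upper} prove \eqref{main}. Combining Theorem \ref{upper} with Theorem \ref{lowerrank} gives the following.

\begin{cor}\label{ranksharp}
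Let $n\ge3\cdot10^5$. Among partitions with at most $n$ parts and size at most $pn^2$, the largest dimension of $\Hom_{GL_n}(\Delta(\lambda),\Delta(\mu))$ lies between $\exp(10^{-5}n^2)$ and $\exp(41pn^2)$.
\end{cor}

\subsection{Specht modules}
Let $\mathrm{Sp}^\lambda$ denote the Specht module for $\FF\fS_d$. The Schur functor $\mathbf f$ takes the weight space of weight $(1^d)$. It is exact, sends $\Delta(\lambda)$ to $(\mathrm{Sp}^\lambda)^*$, and sends $\Gamma^\nu\otimes\Lambda^\gamma$ to the signed permutation module
$$
M(\nu|\gamma)=\mathrm{Ind}_{\fS_\nu\times\fS_\gamma}^{\fS_d}(\FF\boxtimes\sgn),
$$
see \cite[Chapter 6]{G}. The latter is self-dual, and $M(\nu|\gamma)\otimes\sgn\cong M(\gamma|\nu)$. We also use the isomorphism $\mathrm{Sp}^\mu\otimes\sgn\cong(\mathrm{Sp}^{\mu'})^*$ \cite[Theorem 8.15]{Jam}.

\begin{theorem}\label{specht}
Let $p$ be any prime.
\begin{enumerate}[$($i$)$]
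\item If $d\ge10^{12}p$, there are partitions $\lambda,\mu$ of $d$ with
$$\dim\Hom_{\fS_d}(\mathrm{Sp}^\mu,\mathrm{Sp}^\lambda)\ge\exp(10^{-6}d/p).$$
\item For all partitions $\lambda,\mu$ of $d$ and all $k\ge0$,
$$\dim\Ext^k_{\fS_d}(\mathrm{Sp}^\mu,\mathrm{Sp}^\lambda)\le2^ke^{43d}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The functor $\Delta(\mu)$ embeds in $\Lambda^{\mu'}$, and hence in the tensor power $S^{(1^d)}$. For a non-zero subfunctor $Y$ of $\Delta(\mu)$, the space $\Hom(Y,S^{(1^d)})\cong\mathbf f(Y)^*$ is therefore non-zero. Taking for $Y$ the image of a homomorphism, we see that $\mathbf f$ is injective on $\Hom(\Delta(\lambda),\Delta(\mu))$. Now apply Theorem \ref{lowerdeg} with $k=0$, and dualise.

(ii) Let $\mathbf g$ be the right adjoint of $\mathbf f$. It preserves injectives, so $\Ext^k_{\fS_d}(\mathbf fX,M)\cong\Ext^k(X,R\mathbf g M)$ for every $\FF\fS_d$-module $M$ of finite dimension. Apply Proposition \ref{giambelli} to the bounded below complex $R\mathbf gM$. We obtain
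\begin{equation}\label{symm}
\dim\Ext^k_{\fS_d}\big((\mathrm{Sp}^\lambda)^*,M\big)\le e^{18d}\max\ \dim\Ext^{k'}_{\fS_d}\big(M(\nu|\gamma),M\big),
\end{equation}
where the maximum is over $\nu,\gamma\in\NN^s$ with $|\nu|+|\gamma|=d$ and over $k'\le k+2d$.

Take $M=(\mathrm{Sp}^\mu)^*$, so that the left-hand side is the dimension to be bounded. Dualising and tensoring with $\sgn$ gives
$$
\Ext^{k'}_{\fS_d}\big(M(\nu|\gamma),(\mathrm{Sp}^\mu)^*\big)\cong\Ext^{k'}_{\fS_d}\big((\mathrm{Sp}^{\mu'})^*,M(\gamma|\nu)\big).
$$
So we may use \eqref{symm} once more. The dimension in (ii) is then at most $e^{36d}$ times that of $\Ext^{k''}$ between two signed permutation modules, each with at most $2s$ parts, for some $k''\le k+4d$.

By Mackey's formula, this last group is a sum of at most $\binom{4s^2+d}{d}\le2^{5d}$ groups $H^{k''}(K,\psi)$. Here $K\le\fS_d$, and $\psi$ is a linear character with values $\pm1$. Restriction to a Sylow $p$-subgroup $P$ of $K$ is injective, and $\psi$ is trivial on $P$. The group $P$ has a central series with at most $d$ factors, each of order $p$. The Lyndon--Hochschild--Serre spectral sequence gives
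$$
\dim H^{k''}(P,\FF)\le\binom{k''+d-1}{k''}\le2^{k+5d}.
$$
The total is at most $2^ke^{36d}2^{10d}\le2^ke^{43d}$.
\end{proof}

\begin{remark}{\rm
These results determine the order of growth in $d$ for each fixed $p$. They do not determine the best constant in the exponent, nor its dependence on $p$: the lower bound in \eqref{main} involves $d/p$, while the upper bound involves $d$. We also give no upper bound in terms of $n$ and $k$ alone, as asked for in \cite{EHP}. Theorem \ref{lowerrank} shows that any such bound must be at least exponential in $n^2$.}
\end{remark}

\end{document}
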